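# Learning gradients along subspaces under randomly shifted Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a centered Gaussian design in $\mathbb R^p$, the known efficient methods can need an arbitrarily large power of $p$ observations to learn a function of a few linear forms. Cornacchia, Mikulincer and Mossel showed that a random shift of the mean removes this obstruction for one index, and left the multi-index case open. We settle that case. One spectral step on the Hessian, followed by learning gradients along the resulting subspace, recovers the whole index space at the rate $\sqrt{p/n}$ for every bounded link and almost every mean. It learns the regression function from $O(p)$ observations, with an explicit constant that is uniform over Lipschitz links. Iterating the gradient step removes the model assumption: for an arbitrary labeling rule, functions of $k$ halfspaces are learned to error $\mathrm{opt}+\varepsilon$ from $O(p)$ observations in $O(p^3)$ operations, with constants independent of $p$.

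## 1. Introduction

Regression on many variables becomes feasible when the response depends on few linear combinations of them. In the multi-index model, $f(x)=\mathbb E[Y\mid X=x]$ depends only on the projection of $x\in\mathbb R^p$ onto a $k$-dimensional subspace $S$, the effective dimension reduction (e.d.r.) space. For fixed $k$, a sample of size proportional to $p$ carries enough information to estimate $S$. Whether an estimate can be computed efficiently from such a sample is a different question, even for Gaussian $X$; see the survey [3].

The method of principal Hessian directions [22] finds the range of a second-order moment matrix, which may be a proper subspace of $S$. The outer product of gradients method [26] finds all of $S$ but localizes in all $p$ coordinates. For its smoothed version [27], the power of $p$ in the error bound grows with the degree of the link. There is strong evidence that some such loss is unavoidable. When $X\sim N(0,I_p)$, a sample of order $p^{\max(1,k^*/2)}$ is sufficient, and is essentially necessary for low-degree polynomial algorithms. Here $k^*$ is the generative leap exponent of the model, which can be arbitrarily large [8, 9]. This growth is known to be avoidable for special links [5, 6] and under nondegeneracy assumptions [28].

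The situation is worse in agnostic learning, where no model is assumed. Polynomial regression comes within $\varepsilon$ of the error of the best halfspace in time $p^{\mathrm{poly}(1/\varepsilon)}$ [17, 21, 25]. An exponent growing with $1/\varepsilon$ is necessary for statistical query algorithms [13], and for all algorithms under cryptographic assumptions [14]. A fixed power of $p$ is achievable if the learner may query labels at points of its choice [12].

Smoothed analysis asks whether the hard instances survive a random perturbation of the design. On the Boolean cube many do not [18]. Cornacchia, Mikulincer and Mossel [7] gave the Gaussian design a random mean and proved that single-index models then become easy. They left open which guarantees hold for multi-index models [7, Sections 2.3 and 6]. Their argument makes the first Hermite coefficient nonzero in any fixed relevant direction. But that coefficient is one vector, and it reveals only one direction of $S$. Later directions must be sought relative to a subspace that itself depends on the shift.

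We approach the problem through an idea of Mukherjee, Wu and Zhou [23]. They fit a locally weighted first-order Taylor expansion in ambient coordinates and treat its slope as a function in a reproducing kernel Hilbert space (RKHS) on a low-dimensional manifold. Localization is then paid for only in the dimension of the manifold, and the Gram matrix of the slope's components yields predictive directions. In [23] the manifold is the support of the data. Our data fill $\mathbb R^p$, so we are free to choose it, and we take the affine subspace spanned by the principal Hessian directions. The components of the gradient normal to this subspace reveal the missing directions.

This gives two contributions. For multi-index models, a single gradient step finds everything, and $O(p)$ observations suffice with an explicit constant. This answers the question of [7]. For arbitrary labeling rules, a bounded number of gradient steps finds every direction that a regular low-dimensional predictor could use. After a random shift, agnostic learning therefore needs a fixed power of $p$, with no queries.

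Section 2 defines the algorithms and Section 3 gives the prediction bounds. Section 4 treats recovery of the e.d.r. space, computation and related methods. Two examples in Section 5 explain why there are two steps, and Section 6 lists open questions. Background and the main proofs are in the appendices.

## 2. Learning gradients along a subspace

We write $|\cdot|$ for the length of a vector, $\|\cdot\|$ for the Hilbert–Schmidt norm of a tensor and $\|\cdot\|_{\rm op}$ for the operator norm. The orthogonal projection onto a subspace $U$ is $P_U$, and $P_U^\perp=I-P_U$. The letter $C$ denotes absolute constants.

### 2.1. The shifted design

A conditional law of $Y$ given $X=x$ is fixed for all $x\in\mathbb R^p$, with mean $f(x)$. Unless stated otherwise, $|Y|\le1$. The e.d.r. space $S$ is the smallest subspace such that $f$ is almost everywhere a function of $P_Sx$. The observations are independent, with $X\sim N(\mu,I_p)$ and $\mu$ unknown.

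Probabilities over $\mu$ refer to
$$\mu\sim N(\mu_0,\eta^2I_p),\qquad 0<\eta\le1,$$
where $\mu_0$ is arbitrary. The mean is drawn once, after the conditional law has been fixed. The norm of $L^2(N(\mu,I_p))$ is $\|\cdot\|_\mu$.

With $Z\sim N(0,I_p)$, define the smoothed regression function and its derivatives by
$$F(x)=\mathbb E f(x+Z),\qquad T_m(x)=\nabla^mF(x).$$
The tensors $T_m(\mu)$ are the Hermite coefficients of $f$ under the design.

### 2.2. The weighted Taylor fit

Let $U$ be a subspace of dimension $r\ge1$. For $u\in U$ consider the weight
$$w_u(z)=\mathrm e^{u\cdot z-|u|^2/2}=\frac{\mathrm e^{-|P_Uz-u|^2/2}}{\mathrm e^{-|P_Uz|^2/2}},$$
which localizes only in the $r$ coordinates of $U$. Under this weight, $Z=X-\mu$ has law $N(u,I_p)$. So the slope $b$ that minimizes $\mathbb E[w_u(Z)(Y-a-b\cdot(Z-u))^2]$ is
$$g(u)=\mathbb E[Y(Z-u)w_u(Z)]=\nabla F(\mu+u),\qquad u\in U.$$

Let $\hat\mu$ be the mean of a preliminary block of $n$ observations. From a fresh block $(x_i,y_i)_{i\le n}$, with $z_i=x_i-\hat\mu$, form
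$$\hat H=\frac1n\sum_{i=1}^n y_i(z_iz_i^{\rm T}-I),\qquad \hat g(u)=\frac1n\sum_{i=1}^ny_i(z_i-u)w_u(z_i).$$
The components of $\hat g$ lie in the RKHS $\mathcal H_K$ on $U$ with kernel $K(u,u')=\mathrm e^{6r\,u\cdot u'}$. Following [23, Section 4.2], we form the gradient covariance matrix
$$\hat\Sigma_{jl}=\langle\hat g_j,\hat g_l\rangle_K,\qquad 1\le j,l\le p .$$

Let $\mathsf H_q$ be the span of $q$ eigenvectors of $\hat H$ with largest absolute eigenvalues. Let $\mathsf G_q(U)$ be the span of $q$ leading eigenvectors of $\hat\Sigma$. Both are $\mathbb R^p$ when $q\ge p$.

### 2.3. The algorithms

Each step below uses its own block of $n$ observations.

**Definition 2.1.** *Given $k$ and $M$, the two-step algorithm sets*
$$\hat U=\mathsf H_k,\qquad \hat S=\mathsf G_k(\hat U).$$
*Its output $\hat f$ is the least squares fit among polynomials of degree at most $M$ in $P_{\hat S}x$, truncated to $[-1,1]$.*

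**Definition 2.2.** *Given $M\ge3$ and positive integers $q_2,\dots,q_M$, the iterated algorithm sets*
$$U_2=\mathsf H_{q_2},\qquad U_{m+1}=U_m+\mathsf G_{q_{m+1}}(U_m)\quad(2\le m<M).$$
*It partitions $U_M$ into finitely many equal cubes around the origin and one unbounded cell. Its output $\hat f(x)$ is the average response over the observations for which $P_{U_M}(x_i-\hat\mu)$ lies in the same cell as $P_{U_M}(x-\hat\mu)$. An empty cell receives the value $0$.*

## 3. Sample sizes linear in the ambient dimension

Regularity enters our bounds through the functional
$$\mathcal A_M(c)=\inf\{\|c-\pi\|_\mu:\ \pi\text{ a polynomial of degree at most }M\}.$$
By Lemma A.2, for every $\mu$ we have $\mathcal A_M(c)^2\le 1/M$ if $c$ is 1-Lipschitz, and $\mathcal A_M(c)^2\le4k/\sqrt M$ if $c$ is a $\{\pm1\}$-valued function of $k$ halfspaces.

**Theorem 3.1.** *Let $1\le k\le p$, $M\ge1$ and $\varepsilon,\delta\in(0,\frac12]$. Suppose that $\dim S\le k$ and*
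$$n\ge p\Big(\frac{kM}{\eta\delta\varepsilon}\Big)^{CM}.$$
*With probability at least $1-\delta$ over $\mu$, the two-step algorithm satisfies*
$$\mathbb E\|\hat f-f\|_\mu^2\le8\mathcal A_M(f)^2+\varepsilon,$$
*where the expectation is over the sample.*

No nondegeneracy or minimal signal strength is assumed. Direct regression on polynomials of degree $M$ has on the order of $p^M$ parameters. In Theorem 3.1 the exponent $M$ falls only on quantities independent of $p$. The next statement covers unbounded Lipschitz links with additive noise, the setting studied in [7] for $k=1$.

**Corollary 3.1.** *Let $Y=f(X)+\zeta$, where $f$ is 1-Lipschitz, $|f(\mu_0)|\le1$ and $\dim S\le k$. Let $\zeta$ be independent of $X$, with mean zero and variance at most one. Suppose $n\ge p\,(k/(\eta\delta\varepsilon))^{C/\varepsilon}$. With probability at least $1-\delta$ over $\mu$, the two-step algorithm applied to clipped and rescaled responses gives $\mathbb E\|\hat f-f\|^2_\mu\le\varepsilon$.*

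Our second theorem assumes nothing about the conditional law except $|Y|\le1$.

**Theorem 3.2.** *Let $k\ge1$, $M\ge3$ and $\varepsilon,\delta\in(0,\frac12]$. There are parameters for the iterated algorithm and a constant $C_*$, all depending only on $(k,M,\varepsilon,\delta,\eta)$, with the following property. If $n\ge C_*p$, then with probability at least $1-\delta$ over $\mu$ and the sample,*
$$\mathbb E(Y-\hat f(X))^2\le\mathbb E(Y-c(X))^2+2\mathcal A_M(c)+\varepsilon$$
*simultaneously for all measurable $c:\mathbb R^p\to[-1,1]$ that depend on at most $k$ linear forms. If $Y$ and $c$ take values in $\{\pm1\}$, then also*
$$\mathbb P(\operatorname{sgn}\hat f(X)\ne Y)\le\mathbb P(c(X)\ne Y)+\tfrac12\mathcal A_M(c)+\varepsilon .$$
*Here $(X,Y)$ is a new observation with the same mean $\mu$.*

Taking $M=\lceil16k^2/\varepsilon^4\rceil$, replacing $\varepsilon$ by $\varepsilon/2$ in the theorem, and counting operations as in Section 4.2 gives the following.

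**Corollary 3.2.** *Let $Y\in\{\pm1\}$, and let $\mathrm{opt}$ be the smallest misclassification probability of a function of $k$ halfspaces under the shifted design. With probability at least $1-\delta$, a classifier with error at most $\mathrm{opt}+\varepsilon$ is computed from $O(p)$ observations in $O(p^3)$ operations. The constants depend only on $(k,\varepsilon,\delta,\eta)$.*

For a fixed mean, the lower bounds of [13, 14] exclude such a result already for $k=1$, within their respective frameworks. The labeling rule in Corollary 3.2 may depend on $p$, $\mu_0$ and $\eta$, and the competing classifier may depend on $\mu$. The cost of this generality is the size of $C_*$, for which our proof gives a tower of exponentials of height $O(M)$.

These results are proved in Appendix B.

## 4. Dimension reduction at a generic mean

### 4.1. Recovering the e.d.r. space

The gradients along the range of the Hessian already span the e.d.r. space.

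**Theorem 4.1.** *Let $f$ have at most polynomial growth. The following hold for Lebesgue almost every $\mu$.*

(i) *For every $\rho>0$,*
$$S=\operatorname{span}\{\nabla F(\mu+u):\ u\in\operatorname{range}\nabla^2F(\mu),\ |u|\le\rho\}.$$

(ii) *Suppose $|Y|\le1$ and $f(x)=f_0(B^{\rm T}x)$, where the $k$ columns of $B$ are an orthonormal basis of $S$. For $n\ge p$, the two-step algorithm satisfies*
$$\mathbb E\|P_{\hat S}-P_S\|_{\rm op}\le C_0\sqrt{p/n},$$
*where $C_0$ depends only on $f_0$ and $B^{\rm T}\mu$.*

Part (i) also bounds the leap exponents of [1, 8].

**Corollary 4.1.** *For almost every $\mu$ and every proper subspace $W\subset S$, there is a Hermite polynomial $h$ on $W^\perp$ of degree one or two such that $\mathbb E[Yh(P_W^\perp Z)\mid P_WZ]$ is not almost surely zero. Thus the information leap exponent of [8] is at most two.*

**Proof.** Suppose these conditional expectations all vanish. Multiply them by $w_u(Z)$ and integrate. For $u\in W$ and $v,v'\perp W$ this gives $v\cdot\nabla F(\mu+u)=0$ and $\nabla^2F(\mu)(v,v')=0$. Differentiating the first identity in $u$ and using the second shows that $\nabla^2F(\mu)v=0$. So the range of $\nabla^2F(\mu)$ lies in $W$. The first identity and Theorem 4.1(i) now give $S\subset W$, a contradiction. □

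### 4.2. Computational considerations

Put $s=1/(6r)$, $a=P_Uz$ and $a'=P_Uz'$. Mehler's formula gives
$$\kappa(z,z'):=\langle w_\cdot(z),w_\cdot(z')\rangle_K=(1-s^2)^{-r/2}\exp\Big\{\frac{2s\,a\cdot a'-s^2(|a|^2+|a'|^2)}{2(1-s^2)}\Big\}.$$
Since $(z-u)w_u(z)=(z-\nabla_z)w_u(z)$,
$$\hat\Sigma=\frac1{n^2}\sum_{i,j}y_iy_j\big[(z-\nabla_z)(z'-\nabla_{z'})^{\rm T}\kappa\big](z_i,z_j).$$
Expanding this expression leaves a bounded number of products of the $n\times n$ kernel matrix with $n\times p$ matrices. For $n\ge p$ a step therefore costs $O(n^2p)$ real operations, counting an eigendecomposition as $O(p^3)$.

### 4.3. Relations to other methods

The first step is that of Li [22]. Importance-weighted estimates of smoothed gradients appear in [27], at locations spread over $\mathbb R^p$. Outer products of smoothed gradients, estimated by queries, are the basis of [12]. Enlarging a subspace by moments conditioned on it is the strategy of [5, 6, 8, 10], and the kernel statistic of [8] is close to $\hat\Sigma$. What is new here is the proof that moments of order two, taken once, and of order one afterwards always suffice after a random shift.

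The smoothed agnostic model of [4, 11] is different from ours. It perturbs the input of the competing classifier and leaves the design unchanged, and there the power of $p$ still grows with the accuracy.

## 5. Two examples

### 5.1. Gradient steps alone do not suffice

Let $Y=\operatorname{sgn}(x_1^2+x_2^2-1)$. Then $F$ is radial in the plane $S$. For every $u$ in the span of $P_S\mu$, the gradient $\nabla F(\mu+u)$ lies in that span. Population gradient steps started from $U=\{0\}$ therefore never find a second direction, whatever $\mu$ is. The bound two in Corollary 4.1 is attained.

### 5.2. The Hessian alone does not suffice

Let $f(x)=x_1(x_4^2-1)+x_2x_4x_5+x_3(x_5^2-1)$. Then
$$F(x)=x_1x_4^2+x_2x_4x_5+x_3x_5^2$$
is Perazzo's cubic [24]. Its five partial derivatives are linearly independent, so $\dim S=5$. Its Hessian has a $3\times3$ zero block and hence rank at most four. Moreover $\nabla F(\mu)=\frac12\nabla^2F(\mu)\mu$. At every mean, the first two Hermite coefficients together miss a direction of $S$. By Theorem 4.1(i), the gradient step finds it for almost every $\mu$.

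## 6. Discussion

A random shift of the design reduces the multi-index problem to two spectral computations. It also makes agnostic learning of regular low-dimensional predictors possible with a fixed power of $p$. Three questions remain.

1. *The agnostic constant.* We do not know whether the tower in Theorem 3.2 can be replaced by a single exponential, as is possible with queries [12].
2. *Gradient descent.* Our algorithms are spectral. We have not shown that stochastic gradient descent on a neural network attains the same bounds.
3. *Other designs.* For a Gaussian law a shift is also an exponential tilt. Other designs would need a substitute for this fact.

## Appendix A: Gaussian background

Let $h_\alpha$ be the orthonormal Hermite polynomials. Then $w_u(z)=\sum_\alpha h_\alpha(z)u^\alpha/\sqrt{\alpha!}$ for all $u\in\mathbb R^p$. For a function $\varphi$ let $T_m^\varphi(x)=\nabla^m_x\,\mathbb E\varphi(x+Z)$. For a tensor $T$ write $T\circ P=T(P\cdot,\dots,P\cdot)$. The following facts are standard [16].

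**Lemma A.1.** *Let $\varphi,\psi$ have polynomial growth, and evaluate all tensors at $x$.*

(i) *If $Z,Z'$ are standard Gaussian vectors with cross-covariance $\varrho I$, then*
$$\mathbb E[\varphi(x+Z)\psi(x+Z')]=\sum_m\varrho^m\langle T^\varphi_m,T^\psi_m\rangle/m!.$$

(ii) *For Lipschitz $\varphi$, $\ \mathbb E|\nabla\varphi(x+Z)|^2=\sum_m m\|T_m^\varphi\|^2/m!$.*

(iii) *Conditioning $\varphi(x+Z)$ on $P_UZ$ replaces $T^\varphi_m$ by $T^\varphi_m\circ P_U$. Projecting it onto polynomials of degree at most $M$ deletes the terms with $m>M$.*

(iv) $(\mathbb Eh_\alpha(Z)^4)^{1/2}\le3^{|\alpha|}$.

When $|f|\le1$, part (i) gives
$$\|T_m(x)\|\le\sqrt{m!}\qquad\text{for all }x,m.\tag{A.1}$$
For any $f$ of polynomial growth, $F$ is real analytic. By (iii), $S$ is the span of the values of $\nabla F$.

**Lemma A.2.** *If $c$ is 1-Lipschitz, then $\mathcal A_M(c)^2\le1/M$. If $c$ is a $\{\pm1\}$-valued function of $k$ halfspaces, then $\mathcal A_M(c)^2\le4k/\sqrt M$.*

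**Proof.** The first claim follows from Lemma A.1(ii). The second is the noise sensitivity argument of [17, 21]. With $\varrho=1-1/M$, a given hyperplane separates $Z$ from $Z'$ with probability at most $\arccos(\varrho)/\pi\le M^{-1/2}$. So $\sum_m(1-\varrho^m)\|T_m^c\|^2/m!\le2k/\sqrt M$. Finally, $1-\varrho^m\ge\frac12$ for $m>M$. □

With $s=1/(6r)$, the functions $s^{-|\alpha|/2}u^\alpha/\sqrt{\alpha!}$, $\alpha\in\mathbb N^r$, are an orthonormal basis of $\mathcal H_K$. Hence
$$\|\varphi\|_K^2=\sum_m\frac{s^m}{m!}\|\nabla^m\varphi(0)\|^2 .\tag{A.2}$$
The reproducing property gives
$$|\varphi(u)|\le\mathrm e^{3r|u|^2}\|\varphi\|_K\le2\|\varphi\|_K\qquad\text{for }|u|\le\frac1{3\sqrt r}.\tag{A.3}$$

## Appendix B: Proofs of the main results

The proofs rest on three propositions. The first controls the sample error for a fixed $\mu$. Put $\sigma_q=0$ if $\dim S\le q$, and $\sigma_q=\sqrt{2/q}$ otherwise.

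**Proposition B.1.** *Let $n\ge p$, and let $U$ be independent of the block used for $\hat g$. There are random variables $\omega_1,\omega_2\ge0$ with $\mathbb E\omega_i\le C\sqrt{p/n}$ such that*

(i) $\|P^\perp_{\mathsf H_q}T_2(\mu)\|_{\rm op}\le\sigma_q+\omega_1$;

(ii) $\|v\cdot g\|_K\le\sigma_q+\omega_2$ *for every unit vector $v\perp\mathsf G_q(U)$.*

The second is a quantitative constant rank theorem. It needs no lower bound on the nonzero eigenvalues of the Hessian.

**Proposition B.2.** *Let $Q$ be a real polynomial on $\mathbb R^k$ of degree at most $D\ge1$, let $\tau>0$, and let $\mu\sim N(\mu_0,\eta^2I_k)$. With probability at least $1-\delta$ the following holds. For every $z$ with $|z|\le\eta\delta/(4000k^5D^3)$ there is $u=\nabla^2Q(\mu)b$ such that*
$$|u|\le2|z|,\qquad|b|\le|z|/\tau,\qquad|\nabla Q(\mu+z)-\nabla Q(\mu+u)|\le\tau|z| .$$

The third has no dependence on the dimension. Call a vector $v$ with $|v|\le1$ *$\tau$-null* for $T_m(x)$ if $|T_m(x)(v,a_2,\dots,a_m)|\le\tau$ for all $a_i$ in the unit ball.

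**Proposition B.3.** *Let $m\ge2$ and $\varepsilon,\delta\in(0,1)$. There is $\tau=\tau(m,\varepsilon,\delta,\eta)>0$, independent of $p$, $f$ and $\mu_0$, such that with probability at least $1-\delta$,*
$$|T_{m+1}(\mu)(w,v,v',a_3,\dots,a_m)|\le\varepsilon$$
*for all $v,v'$ that are $\tau$-null for $T_m(\mu)$ and all $w,a_i$ in the unit ball.*

**Proof of Proposition B.1.** Let $P$ project onto $q$ leading left singular vectors of an operator $\hat A$. By Weyl's inequality, for any operator $A$,
$$\|(I-P)A\|_{\rm op}\le s_{q+1}(A)+2\|\hat A-A\|_{\rm op},\tag{B.1}$$
where $s_{q+1}$ is the $(q+1)$st singular value. If $\|A\|\le\sqrt2$ and the range of $A$ lies in $S$, then $s_{q+1}(A)\le\sigma_q$. Put $\nu=\mu-\hat\mu$, so that $\mathbb E|\nu|^2=p/n$.

(i) Write $z_i=Z_i+\nu$. For a unit vector $v$, the variable $Y((v\cdot Z)^2-1)$ is subexponential with an absolute constant. Bernstein's inequality and a $\frac14$-net of the sphere with at most $9^p$ points give
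$$\mathbb E\Big\|\frac1n\sum_iy_i(Z_iZ_i^{\rm T}-I)-T_2(\mu)\Big\|_{\rm op}\le C\sqrt{p/n}.$$
The remaining part of $\hat H$ has norm at most $2|\nu|\,|n^{-1}\sum_iy_iZ_i|+|\nu|^2$. The expectation of this is at most $C\sqrt{p/n}$. Now apply (B.1).

(ii) Choose coordinates in which $U$ is spanned by $e_1,\dots,e_r$. We have $(z_j-u_j)w_u(z)=\partial_{u_j}w_u(z)$. So the coefficients of this function in the orthonormal basis of $\mathcal H_K$ are
$$\Phi_{j,\alpha}(z)=s^{|\alpha|/2}\sqrt{\alpha_j+1}\;h_{\alpha+e_j}(z),\qquad j\le p,\ \alpha\in\mathbb N^r .$$
Since $ms^{m-1}\le1$ for all $m\ge1$, every square integrable $\varphi$ satisfies
$$\|\mathbb E[\varphi(Z)\Phi(Z)]\|^2\le\sum_{\beta\neq0}|\beta|s^{|\beta|-1}(\mathbb E[\varphi h_\beta])^2\le\mathbb E\varphi(Z)^2.\tag{B.2}$$
Let $g^x(u)=\nabla F(x+u)$. Its coefficient array is $\mathbb E[f(x+Z)\Phi(Z)]$, so $\|g^x\|_K\le1$.

Condition on $\nu$ and $U$, and suppose $|\nu|\le1$. The $z_i$ have density $w_\nu$ relative to $N(0,I)$. Thus $\mathbb E\hat g$ has coefficients $\mathbb E[f(\hat\mu+Z)w_\nu(Z)\Phi(Z)]$, and (B.2) gives
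$$\|\mathbb E\hat g-g^{\hat\mu}\|_K^2\le\mathbb E(w_\nu(Z)-1)^2=\mathrm e^{|\nu|^2}-1\le2|\nu|^2 .$$
By (A.1) and (A.2),
$$\|g^{\hat\mu}-g^\mu\|_K^2\le|\nu|^2\sum_ms^m(m+2)!/m!\le4|\nu|^2 .$$
For the variance, the Cauchy–Schwarz inequality and Lemma A.1(iv) give
$$n\,\mathbb E\|\hat g-\mathbb E\hat g\|_K^2\le\mathbb E[w_\nu(Z)\|\Phi(Z)\|^2]\le3\sqrt{\mathrm e}\sum_{\alpha\in\mathbb N^r}(2r)^{-|\alpha|}(p+|\alpha|)\le6\sqrt{\mathrm e}\,(p+1).$$

Apply (B.1) to the coefficient arrays $\hat A$ of $\hat g$ and $A$ of $g=g^\mu$. Here $\hat\Sigma=\hat A\hat A^{\rm T}$ and $\|v\cdot g\|_K=|A^{\rm T}v|$. This proves the claim on the event $|\nu|\le1$. Its complement has probability at most $p/n$, and there we take $\omega_2=1$. □

For Proposition B.2 we need to know that a polynomial changes little, relative to its size, near a random point. Estimates of this kind are due to Kane [19]; see also [20]. We prove a vector-valued version.

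**Lemma B.1.** *Let $\Pi$ be a polynomial on $\mathbb R^k$ of degree at most $D\ge1$ with values in a Euclidean space. Put $B=8k^{3/2}D^3/(\eta\delta)$. With probability at least $1-\delta$,*
$$|\Pi(\mu+z)-\Pi(\mu)|\le(\mathrm e^{B|z|}-1)|\Pi(\mu)|\qquad\text{for all }z .$$

**Proof.** First let $\pi$ be a scalar polynomial of degree at most $D$, and fix all coordinates but the $j$th. If $\pi$ does not vanish on this line, its logarithmic derivative there is $\sum_l(t-t_l)^{-1}$, summed over the complex roots. So $|\partial_j\pi|>\lambda|\pi|$ forces $t$ to lie within $D/\lambda$ of the real part of a root. Hence
$$\mathbb P(|\partial_j\pi(\mu)|>\lambda|\pi(\mu)|)\le D^2/(\lambda\eta).$$

Now let $G$ be an independent standard Gaussian vector and put $\pi=G\cdot\Pi$. Suppose $|\partial_j\Pi(\mu)|>4\lambda|\Pi(\mu)|$. With conditional probability at least $\frac12$, both $|\partial_j\pi(\mu)|>\frac12|\partial_j\Pi(\mu)|$ and $|\pi(\mu)|\le2|\Pi(\mu)|$. Therefore
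$$\mathbb P(|\partial_j\Pi(\mu)|>4\lambda|\Pi(\mu)|)\le2D^2/(\lambda\eta).$$

Apply this to $\nabla^l\Pi$ for all $l<D$ and $j\le k$, with $\lambda=2kD^3/(\eta\delta)$. With probability at least $1-\delta$ we obtain $\|\nabla^{l+1}\Pi(\mu)\|\le B\|\nabla^l\Pi(\mu)\|$ for every $l$. Summing the Taylor series at $\mu$ finishes the proof. □

**Proof of Proposition B.2.** Put $H=\nabla^2Q$ and $\rho=\eta\delta/(4000k^5D^3)$. Define a soft projection onto the kernel of $H$ by
$$R(x)=\tau^2(H(x)^2+\tau^2I)^{-1}.$$
Then $0\preceq R\preceq I$ and $\|HR\|_{\rm op}\le\tau/2$.

*Step 1.* The matrix $R$ is the quotient of $\tau^2\operatorname{adj}(H^2+\tau^2I)$ by $\det(H^2+\tau^2I)$. Both are polynomials of degree at most $2kD$. Apply Lemma B.1 to each with $\delta/2$, so that $B=128k^{9/2}D^3/(\eta\delta)$. On the ball $|z|\le3\rho$, both have relative change at most $\theta=\mathrm e^{3B\rho}-1\le1/(5\sqrt k)$. Since $\|R(\mu)\|\le\sqrt k$,
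$$\|R(\mu+z)-R(\mu)\|\le\frac{2\theta}{1-\theta}\sqrt k\le\frac12\qquad\text{for }|z|\le3\rho.\tag{B.3}$$

*Step 2.* Fix $z$ with $|z|\le\rho$. For $|y|\le2|z|$ solve
$$\gamma'(t)=-R(\mu+\gamma(t))y,\qquad\gamma(0)=z,\qquad0\le t\le1 .$$
The vector field is smooth and bounded by $|y|$. So the solution exists, depends continuously on $y$, and satisfies $|\gamma(t)|\le3\rho$. By (B.3), the continuous map
$$y\mapsto z-\int_0^1[R(\mu+\gamma(t))-R(\mu)]\,y\,\mathrm dt=\gamma(1)+R(\mu)y$$
sends the ball $|y|\le2|z|$ into itself. By Brouwer's theorem it has a fixed point $y$.

For this $y$, put $u=\gamma(1)$. Then
$$u=(I-R(\mu))y=H(\mu)b,\qquad b=H(\mu)(H(\mu)^2+\tau^2I)^{-1}y .$$
Thus $|u|\le|y|\le2|z|$ and $|b|\le|y|/(2\tau)\le|z|/\tau$. Finally, the derivative of $t\mapsto\nabla Q(\mu+\gamma(t))$ is $-HRy$, whose length is at most $\tau|z|$. □

We first prove Proposition B.3 along a line. Fix $m\ge2$ and put $\Lambda=\sqrt{(m+2)!}$. For a unit vector $w$, let $\mathcal B_w(\tau,\theta)$ be the set of $x$ such that
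$$|T_{m+1}(x)(w,v,v',a_3,\dots,a_m)|>\theta$$
for some $v,v'$ that are $\tau$-null for $T_m(x)$ and some $a_i$ in the unit ball. It is the projection of a $\sigma$-compact set, hence Borel.

**Lemma B.2.** *Let $\ell=\theta/(8\Lambda)$ and $N=(1+16\Lambda/\theta)^{64\Lambda^2/\theta^2}$. Every segment of length $\ell$ parallel to $w$ meets $\mathcal B_w(\tau,\theta)$ in a set of length at most $16N\tau/\theta$.*

**Proof.** Parametrize the segment by $x_t=x_0+tw$, $0\le t\le\ell$. Call $t$ bad if $x_t\in\mathcal B_w(\tau,\theta)$. For each bad $t$ choose witnesses $v_t,v'_t$ and $\mathbf a_t=(a_3,\dots,a_m)$, and define the vector
$$b_t=T_{m+1}(x_t)(w,\cdot,v_t',\mathbf a_t).$$
Then $|b_t\cdot v_t|>\theta$.

Let $s,t$ be bad with $|t-s|\ge8\tau/\theta$, and consider
$$\phi(y)=T_m(x_y)(v_t,v_s',\mathbf a_s).$$
We have $|\phi(t)|\le\tau$ because $v_t$ is null at $x_t$. We have $|\phi(s)|\le\tau$ because $v_s'$ is null at $x_s$. Also $\phi'(s)=b_s\cdot v_t$, and $|\phi''|\le\Lambda$ by (A.1). Taylor's formula gives
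$$|b_s\cdot v_t|\le\frac{2\tau}{|t-s|}+\frac{\Lambda|t-s|}2\le\frac{5\theta}{16}.$$
Therefore $|b_t-b_s|>11\theta/16$.

On the other hand, all the $b_t$ lie near one subspace of bounded dimension. Put $\tilde b_t=T_{m+1}(x_0)(w,\cdot,v_t',\mathbf a_t)$, so that $|b_t-\tilde b_t|\le\Lambda\ell=\theta/8$. Each $\tilde b_t$ is the image of a tensor of norm at most one under a fixed linear map of Hilbert–Schmidt norm at most $\Lambda$. Let $E$ be spanned by the left singular vectors of this map with singular values above $\theta/8$. Then $\dim E\le64\Lambda^2/\theta^2$ and $|b_t-P_E\tilde b_t|\le\theta/4$.

Hence bad parameters that are $8\tau/\theta$ apart give points $P_E\tilde b_t$ that are more than $\theta/8$ apart in a ball of radius $\Lambda$ in $E$. By comparing volumes, there are at most $N$ such points. A maximal separated family of bad parameters therefore covers the bad set by at most $N$ intervals of length $16\tau/\theta$. □

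**Proof of Proposition B.3.** The direction $w$ may depend on $\mu$. We reduce to boundedly many directions that are fixed before the last part of the shift is drawn.

*Step 1.* Put $t=\delta\varepsilon^2/(64\Lambda^2)$. For independent standard Gaussian vectors $\xi,\xi'$ write
$$\mu'=\mu_0+\eta\xi,\qquad\mu=\mu_0+\eta(\sqrt{1-t}\,\xi+\sqrt t\,\xi').$$
Apply Lemma A.1(i) and (ii) to the entries of $T_{m+1}(\mu_0+\eta\,\cdot)$, using $1-(1-t)^{j/2}\le jt$. With (A.1) this gives
$$\mathbb E\|T_{m+1}(\mu)-T_{m+1}(\mu')\|^2\le2t\Lambda^2 .$$
So, with probability at least $1-\delta/2$,
$$\|T_{m+1}(\mu)-T_{m+1}(\mu')\|\le\varepsilon/4.\tag{B.4}$$

*Step 2.* Regard $T_{m+1}(\mu')$ as a $p\times p^m$ matrix. Let $w_1,\dots,w_d$ be its left singular vectors with singular values above $\varepsilon/4$. They depend only on $\xi$, and $d\le16\Lambda^2/\varepsilon^2$.

Suppose (B.4) holds and the conclusion of the proposition fails for some $w,v,v',a_i$. The component of $w$ orthogonal to all the $w_j$ contributes at most $\varepsilon/2$. Hence for some $j$,
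$$|T_{m+1}(\mu)(w_j,v,v',a_3,\dots,a_m)|>\frac{\varepsilon}{2\sqrt d}\ge\theta:=\frac{\varepsilon^2}{8\Lambda}.$$
That is, $\mu\in\mathcal B_{w_j}(\tau,\theta)$.

*Step 3.* Condition on $\xi$ and on the component of $\xi'$ orthogonal to $w_j$. Then $\mu$ is Gaussian on a line parallel to $w_j$, with standard deviation $\eta\sqrt t$. Cut the line into segments of length $\ell$, starting at the mode. The suprema of the density over these segments sum to at most $1/\ell+1/(\eta\sqrt t)$. By Lemma B.2 and a union bound over $j$, the probability that the conclusion fails is at most
$$\frac\delta2+\frac{16\Lambda^2}{\varepsilon^2}\cdot\frac{16N\tau}\theta\Big(\frac1\ell+\frac1{\eta\sqrt t}\Big).$$
Choose $\tau$ so that the second term equals $\delta/2$. □

We now prove the theorems.

**Proof of Theorem 4.1.** (i) The minors of $\nabla^2F$ are analytic, so its rank takes its maximal value on an open set of full measure. Let $\mu$ belong to this set, and put $H=\nabla^2F(\mu)$ and $U=\operatorname{range}H$.

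By the constant rank theorem, $\nabla F$ maps a neighborhood of $\mu$ into an embedded submanifold of dimension $\dim U$. The symmetric matrix $H$ is injective on $U$. So $u\mapsto\nabla F(\mu+u)$ is a local diffeomorphism at $0$ from $U$ to this submanifold. It follows that for all small $z\in\mathbb R^p$ there is $u\in U$ with $|u|\le\rho$ and $\nabla F(\mu+z)=\nabla F(\mu+u)$.

If $v$ is orthogonal to the span in (i), then $v\cdot\nabla F$ vanishes near $\mu$. By analyticity it vanishes everywhere, and so $v\perp S$. The reverse inclusion is clear.

(ii) By (i), choose $u_j=Hb_j$ with $|u_j|\le1/(3\sqrt k)$ such that the vectors $\nabla F(\mu+u_j)$, $j\le k$, are a basis of $S$. In the coordinates given by $B$, this choice depends only on $f_0$ and $B^{\rm T}\mu$. By (A.1), $\nabla F$ is $\sqrt2$-Lipschitz. For a unit vector $v\perp\hat S$, Proposition B.1 and (A.3) give
$$|v\cdot\nabla F(\mu+u_j)|\le|v\cdot g(P_{\hat U}u_j)|+\sqrt2\,|P_{\hat U}^\perp Hb_j|\le2\omega_2+\sqrt2\,|b_j|\,\omega_1 .$$
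Hence $|P_Sv|\le C_0'(\omega_1+\omega_2)$, where $C_0'$ depends only on $f_0$ and $B^{\rm T}\mu$. Since $\dim\hat S=\dim S$, we have $\|P_{\hat S}-P_S\|_{\rm op}=\|P_SP_{\hat S}^\perp\|_{\rm op}$. Take expectations. □

**Proof of Theorem 3.1.** Enlarge $S$ to have dimension exactly $k$. Put
$$\rho=\Big(\frac{\eta\delta\varepsilon}{kM}\Big)^{C_2},\qquad\tau=\rho^{2M},\qquad D=\Big\lceil C_1\Big(\frac k\delta+\log\frac1\tau\Big)\Big\rceil .$$
We first choose the absolute constant $C_1$ large, and then $C_2$. Since $D$ grows only linearly in $C_2$, we can ensure that $\rho\le\eta\delta/(8000k^5D^3)$. The hypothesis on $n$ then gives $n\ge p\tau^{-4}$.

*Step 1: a polynomial approximation.* Let $Q$ be the Taylor polynomial of $F$ of degree $D$ at $\mu_0$. Like $F$, it depends only on $P_Sx$, and it does not depend on $\mu$. With probability at least $1-\delta/2$ we have $|P_S(\mu-\mu_0)|^2\le2k/\delta$. In that case $|P_S(x-\mu_0)|^2\le6k/\delta$ whenever $|x-\mu|\le1$. For such $x$ and $j=1,2$, Taylor's formula and (A.1) give
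$$\|\nabla^j(F-Q)(x)\|\le(D+1)^2\Big(\frac{6\mathrm ek}{\delta D}\Big)^{D/2}\le2^{-D}\le\tau^2 .$$
Fix $\mu$ in this event and in the event of Proposition B.2, applied to $Q$ on $S$ with $\delta/2$.

*Step 2: gradients near $\mu$ almost lie in $\hat S$.* Let $|z|\le\rho$, and let $u=\nabla^2Q(\mu)b$ be given by Proposition B.2 for $P_Sz$. Then $|u|\le2\rho\le1/(3\sqrt k)$. By Step 1 and Proposition B.1(i),
$$|\nabla F(\mu+z)-\nabla F(\mu+u)|\le\tau\rho+2\tau^2,\qquad|P_{\hat U}^\perp u|\le(\omega_1+\tau^2)\rho/\tau .$$
As in the preceding proof, every unit vector $v\perp\hat S$ satisfies $|v\cdot\nabla F(\mu+u)|\le2\omega_2+\sqrt2|P^\perp_{\hat U}u|$. Therefore
$$|v\cdot\nabla F(\mu+z)|\le\omega:=4\tau+2(\omega_1+\omega_2)/\tau,\qquad\mathbb E\omega\le C\tau .$$
Put $P=P_{\hat S}$. Integrating along the segment from $Pz$ to $z$ gives
$$|F(\mu+z)-F(\mu+Pz)|\le\omega\qquad\text{for }|z|\le\rho.\tag{B.5}$$

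*Step 3: Hermite coefficients.* Let $\Delta_m=T_m(\mu)-T_m(\mu)\circ P$, so that $\|\Delta_m\|\le\sqrt{m!}$. For a unit vector $z$,
$$F(\mu+tz)-F(\mu+tPz)=\sum_m\Delta_m(z,\dots,z)\,t^m/m! .$$
For $|t|\le\rho$, the terms with $m>2M$ sum to at most $\tau$ in absolute value. By (B.5), the remaining polynomial of degree $2M$ is bounded by $\omega+\tau$ on $[-\rho,\rho]$. Repeated use of Markov's inequality for derivatives of polynomials gives
$$|\Delta_m(z,\dots,z)|\le(4M^2/\rho)^m(\omega+\tau)\qquad(m\le M).$$

A symmetric multilinear form on a Euclidean space attains its norm on the diagonal [2]. So the same bound holds for every entry of $\Delta_m$ in any orthonormal basis. The tensor $\Delta_m$ is supported on $S+PS$, which has dimension at most $2k$. Therefore
$$\beta:=\Big(\sum_{m\le M}\frac{\|\Delta_m\|^2}{m!}\Big)^{1/2}\le2\Big(\frac{6kM^2}\rho\Big)^M(\omega+\tau).$$
Also $\beta\le\|f\|_\mu\le1$. Hence $\mathbb E\beta^2\le\mathbb E\beta\le C(6kM^2\rho)^M\le\varepsilon/16$ when $C_2$ is large.

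*Step 4: regression.* Let $\mathcal F$ be the space of polynomials of degree at most $M$ in $Px$. Its dimension is at most $(k+1)^M$. By Lemma A.1, the squared distance from $f$ to $\mathcal F$ is $\mathcal A_M(f)^2+\beta^2$.

By [15, Theorem 11.3], when $|Y|\le1$ the truncated least squares estimate over any linear space $\mathcal F$ satisfies
$$\mathbb E\|\hat f-f\|_\mu^2\le C\,\frac{(1+\log n)\dim\mathcal F}n+8\inf_{\pi\in\mathcal F}\|\pi-f\|_\mu^2 .$$
Apply this conditionally on $\hat S$. The first term is at most $\varepsilon/2$, and the theorem follows. □

**Proof of Corollary 3.1.** Let $Y_b$ be $Y$ clipped to $[-b,b]$, and let $f_b(x)=\mathbb E[Y_b\mid X=x]$. Then $f_b$ is 1-Lipschitz and depends only on $P_Sx$. Since $|Y-Y_b|\le Y^2/b$, we have $|f-f_b|\le(f^2+1)/b$.

With probability at least $1-\delta/2$, $|P_S(\mu-\mu_0)|^2\le2k/\delta$, and then $\|f^2+1\|_\mu\le Ck/\delta$. Choosing $b=2Ck/(\delta\sqrt\varepsilon)$ gives $\|f-f_b\|_\mu^2\le\varepsilon/4$.

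Apply Theorem 3.1 to $Y_b/b$ with $M=\lceil64/\varepsilon\rceil$, accuracy $\varepsilon/(8b^2)$ and confidence parameter $\delta/2$, and multiply the output by $b$. By Lemma A.2, $\mathbb E\|\hat f-f_b\|^2_\mu\le8/M+\varepsilon/8\le\varepsilon/4$. The triangle inequality finishes the proof. □

**Proof of Theorem 3.2.** Put $\varepsilon'=\varepsilon/5$. For a subspace $U$ define
$$\operatorname{res}_m(U)=\sup\{|T_m(\mu)(v,a_2,\dots,a_m)|:\ v\perp U,\ |v|\le1,\ |a_i|\le1\}.$$
This quantity does not increase when $U$ grows.

*Step 1: parameters.* Set $\tau_M=\varepsilon'/(M\mathrm e^{k/2})$. For $m=M-1,\dots,2$, use the function $\tau(\cdot)$ of Proposition B.3 to define
$$\tau_m=\min\Big\{\tau_{m+1},\ \tau\Big(m,\frac{\tau_{m+1}}{m+1},\frac\delta{2M},\eta\Big)\Big\}.$$
With probability at least $1-\delta/2$, the corresponding conclusions hold for all these $m$. Fix such a $\mu$.

The $\tau_m$ do not depend on the ranks $q_m$, which we now choose in increasing order. With $r_m=q_2+\dots+q_m\ge\dim U_m$, require
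$$2\sqrt{2/q_2}\le\tau_2,\qquad2\sqrt{2/q_{m+1}}\,\big(m!\,(6r_m)^m\big)^{1/2}\le\frac{\tau_{m+1}}{m+1}.\tag{B.6}$$

Next choose the partition. The polynomials of degree at most $M$ in at most $r_M$ variables with standard Gaussian norm at most one form a bounded set in a finite-dimensional space. They are thus uniformly square integrable, and uniformly Lipschitz on bounded sets. So we can choose the cubes such that each of these polynomials is within $\varepsilon'$, in Gaussian $L^2$ norm, of a function constant on cells. We can also require this for every translate of the partition by a vector of length at most one. The number of cells is at most some $J$ that depends only on $(r_M,M,\varepsilon')$.

Let $\bar f$ be the conditional expectation of $f$ given the cell of $P_{U_M}(X-\hat\mu)$. A cell of probability $\pi_j$ contains a binomial number $N_j$ of observations. Its contribution to $\mathbb E\|\hat f-\bar f\|_\mu^2$ is at most
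$$\pi_j\big(\mathbb E[N_j^{-1};N_j>0]+(1-\pi_j)^n\big)\le3/n .$$
Hence $\mathbb E\|\hat f-\bar f\|_\mu^2\le3J/n$.

By Markov's inequality we can now choose $C_*$ so that, for $n\ge C_*p$, the following hold together with probability at least $1-\delta/2$:

- $|\hat\mu-\mu|\le1$;
- $\|\hat f-\bar f\|_\mu\le\varepsilon'$;
- in the step that produces $U_m$, the variable $\omega_i$ of Proposition B.1 is at most $\sqrt{2/q_m}$.

We work on this event.

*Step 2: $\operatorname{res}_m(U_m)\le\tau_m$ for $2\le m\le M$.* For $m=2$ this follows from Proposition B.1(i) and (B.6). Assume it holds for some $m<M$, and put $P=P_{U_m}$. Let $v\perp U_{m+1}$ and $a_1,\dots,a_m$ lie in the unit ball. With all tensors evaluated at $\mu$,
$$\begin{aligned}T_{m+1}(v,a_1,\dots,a_m)={}&T_{m+1}(v,Pa_1,\dots,Pa_m)\\&+\sum_{j=1}^mT_{m+1}(v,Pa_1,\dots,Pa_{j-1},a_j-Pa_j,a_{j+1},\dots,a_m).\end{aligned}$$

The first term is an $m$th derivative at $0$ of $v\cdot g$ on $U_m$. By (A.2), Proposition B.1(ii) and (B.6), it is at most $\tau_{m+1}/(m+1)$ in absolute value.

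In each remaining term, both $v$ and $a_j-Pa_j$ are orthogonal to $U_m$. By the induction hypothesis, both are $\tau_m$-null for $T_m(\mu)$. By Proposition B.3 and the symmetry of $T_{m+1}$, each such term is also at most $\tau_{m+1}/(m+1)$ in absolute value. This completes the induction.

The first gradient step also gives $\operatorname{res}_1(U_3)\le\tau_3$, because $|v\cdot g(0)|\le\|v\cdot g\|_K$. Writing $U=U_M$, we conclude that
$$\operatorname{res}_m(U)\le\tau_M\qquad(1\le m\le M).\tag{B.7}$$

*Step 3: no competitor correlates with the residual.* Let $c$ be a function of $P_Vx$ with $\dim V\le k$ and $|c|\le1$. Let $\pi$ be its projection onto polynomials of degree at most $M$. Then $\pi$ is also a function of $P_Vx$, and $\|\pi\|_\mu\le1$. Write $f_U,\pi_U$ for conditional expectations given $P_UX$. Then
$$\mathbb E[(f-\bar f)c]=\mathbb E[(f-\bar f)(c-\pi)]+\mathbb E[(f-f_U)\pi]+\mathbb E[(f_U-\bar f)\pi_U].$$

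The first term is at most $\mathcal A_M(c)$, since $\|f-\bar f\|_\mu\le1$.

For the second term, (B.7) and telescoping show that every entry of $T_m(\mu)-T_m(\mu)\circ P_U$ in an orthonormal basis is at most $m\tau_M$ in absolute value. Take a basis adapted to $V$. At most $k^m$ entries then pair with $T_m^\pi(\mu)$. By Lemma A.1 and the Cauchy–Schwarz inequality, the second term is at most
$$\Big(\sum_{m\le M}\frac{k^m(m\tau_M)^2}{m!}\Big)^{1/2}\le M\mathrm e^{k/2}\tau_M=\varepsilon' .$$

For the third term, $f_U-\bar f$ has norm at most one and is orthogonal to every function constant on cells. By the choice of the partition, $\pi_U$ is within $\varepsilon'$ of such a function. So the third term is at most $\varepsilon'$. Altogether,
$$\mathbb E[(Y-\bar f(X))c(X)]\le\mathcal A_M(c)+2\varepsilon'.\tag{B.8}$$

*Step 4: the two losses.* The residual $Y-\bar f$ is orthogonal to both $\bar f$ and $\hat f$. Hence
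$$\mathbb E(Y-c)^2\ge\mathbb E(Y-\bar f)^2-2\mathbb E[(Y-\bar f)c],\qquad\mathbb E(Y-\hat f)^2=\mathbb E(Y-\bar f)^2+\|\hat f-\bar f\|_\mu^2 .$$
With (B.8), this gives the bound for the squared loss. For classification,
$$\mathbb E[Y\operatorname{sgn}\hat f]=\mathbb E[\bar f\operatorname{sgn}\hat f]\ge\mathbb E|\bar f|-2\varepsilon'\ge\mathbb E[\bar fc]-2\varepsilon'\ge\mathbb E[Yc]-\mathcal A_M(c)-4\varepsilon' .$$
The misclassification probability of a $\{\pm1\}$-valued function $c$ is $\frac12(1-\mathbb E[Yc])$, and the second bound follows. □
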